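# A short proof of the Bellamy–Craw theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellamy and Craw identified the Mori chambers of the Hilbert scheme of points on a resolved Kleinian singularity with the GIT chambers in a cone $F$ of stability parameters. We give a short proof of their theorem in its strong, Weyl-equivariant form. The key observation is that, outside a set of codimension two, one explicit family of modules on the Hilbert scheme is stable for every parameter in the interior of $F$.

## 1. The theorem

We work over $\mathbb C$. As in [BC], let $\Gamma\subset \mathrm{SL}(2,\mathbb C)$ be a nontrivial finite group and let $n\ge2$. Let $S\to\mathbb C^2/\Gamma$ be the minimal resolution, and put
$$X=\mathrm{Hilb}^n(S)\longrightarrow Y=\mathrm{Sym}^n(\mathbb C^2/\Gamma)=\mathbb C^{2n}/(\Gamma\wr\mathfrak S_n).$$

**Roots.** The McKay graph has vertices $0,\dots,r$, which index the irreducible representations $\rho_i$ of $\Gamma$, with $\rho_0$ trivial. Join a new vertex $\infty$ to $0$ by one edge. Put $R=\bigoplus_{i=0}^r\mathbb Z\rho_i$, and give $\mathbb Z\rho_\infty\oplus R$ the Cartan form $(\,,)$ of the enlarged graph.

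Let $\Phi$ be the finite root system with simple roots $\rho_1,\dots,\rho_r$, and set
$$\delta=\sum_{i=0}^r(\dim\rho_i)\rho_i,\qquad v=\rho_\infty+n\delta,\qquad \Theta=\mathrm{Hom}(R,\mathbb Q),\qquad\theta_i=\theta(\rho_i).$$
The vector $\delta$ is orthogonal to $R$. The *real roots* are the vectors $m\delta+\alpha$ with $m\in\mathbb Z$ and $\alpha\in\Phi$. A *chamber* is an open region in $\Theta$ of the hyperplane arrangement
$$\mathcal A=\{\delta^\perp\}\cup\{(m\delta+\alpha)^\perp:\ |m|<n,\ \alpha\in\Phi\}.$$

The reflections $s_k(d)=d-(d,\rho_k)\rho_k$, for $0\le k\le r$, preserve $R$ and so act on $\Theta$. They generate the affine Weyl group $W_{\rm aff}$, and $s_1,\dots,s_r$ generate the finite Weyl group $W_\Gamma$.

Use $(\theta(\delta),\theta_1,\dots,\theta_r)$ as coordinates on $\Theta$, and let $s_\delta$ change the sign of the first coordinate. The group $W=\langle s_\delta\rangle\times W_\Gamma$ permutes the chambers. Each $W$-orbit in $\Theta$ has exactly one point in
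$$F=\{\theta:\ \theta(\delta)\ge0,\ \theta_1\ge0,\dots,\theta_r\ge0\}.$$

**Quiver varieties.** Replace each edge by opposite arrows $a,a^*$, with signs $\epsilon(a)=-\epsilon(a^*)=\pm1$. A *module* is a finite-dimensional module over the preprojective algebra. That is, it is a representation $M$ of this quiver with
$$\sum_{a:j\to k}\epsilon(a)M_aM_{a^*}=0\quad\text{at every vertex }k.$$
A module, or its dimension vector, is *framed* if $\dim M_\infty=1$ and *unframed* if $M_\infty=0$. We write $\mathbb C_\infty$ for the module of dimension $\rho_\infty$.

Given a framed vector $d$, extend $\theta\in\Theta$ to $\rho_\infty$ by requiring $\theta(d)=0$. Write $\theta(M)=\theta(\dim M)$. A nonzero module with $\theta(M)=0$ is *$\theta$-stable* if $\theta(K)>0$ for all proper nonzero submodules $K$, and *$\theta$-semistable* if $\theta(K)\geq0$ for all of them.

Let $\mathfrak M_\theta(d)$ be the reduced moduli space of $\theta$-semistable modules of dimension $d$. Call $\theta$ *generic* for $d$ if all these modules are stable. In that case there are tautological bundles $\mathcal R_i$, normalised by $\mathcal R_\infty=\mathcal O$, and we put
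$$\mathcal L(\eta)=\sum_{i=0}^r\eta_i\,c_1(\mathcal R_i)\qquad(\eta\in\Theta).$$
We omit $d$ when $d=v$. There is a projective morphism $f_\theta:\mathfrak M_\theta\to\mathfrak M_0=Y$. All Néron–Severi spaces and cones below are rational and relative to $Y$.

**Theorem** (Bellamy–Craw).

**(a)** *For $\theta\in\Theta$ the following are equivalent: $\theta$ lies in a chamber; $\theta$ is generic; $f_\theta$ is a projective crepant resolution. Two generic parameters have the same stable modules if and only if they lie in the same chamber.*

For a chamber $C$, write $\mathfrak M_C$ for the resulting resolution. Let $L_C(\eta)\in N^1(X)$ be the strict transform of the class $\mathcal L(\eta)$ on $\mathfrak M_C$.

**(b)** *The maps $L_C$ for $C\subset F$ are all equal to one isomorphism $L_F:\Theta\to N^1(X)$. It satisfies*
$$L_F(F)=\mathrm{Mov}(X),\qquad L_F(C)=\mathrm{Amp}(\mathfrak M_C)\quad(C\subset F).$$
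*Thus $L_F$ identifies the chambers in $F$ with the Mori chambers. The assignment $C\mapsto\mathfrak M_C$ is a bijection from the chambers in $F$ to the projective crepant resolutions of $Y$, up to isomorphism over $Y$. The resolution $X$ corresponds to*
$$C_-=\{\theta:\ \theta_i>(n-1)\theta(\delta)>0\text{ for }1\le i\le r\}.$$

**(c)** *For $C\subset F$ and $w\in W$ we have $L_{wC}=L_F\circ w^{-1}$. The maps $L_C|_{\overline C}$ glue to a continuous, piecewise linear, $W$-invariant map $L:\Theta\to N^1(X)$ with image $\mathrm{Mov}(X)$. It maps every chamber $C$ isomorphically onto $\mathrm{Amp}(\mathfrak M_C)$, and for $\theta\in C$ the birational model of $X$ determined by $L(\theta)$ is $\mathfrak M_\theta$. Finally, $\mathfrak M_C\cong\mathfrak M_{C'}$ over $Y$ if and only if $C'\in WC$.*

This comprises Theorems 1.1, 1.2 and 1.7 of [BC], together with the resulting classification of resolutions.

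### Previous proofs

I know of two earlier approaches. Both study the singular quiver varieties that lie on the walls.

- The original proof [BC] finds the walls using Crawley-Boevey's canonical decomposition and the Frenkel–Kac theorem. It analyses each wall using a stratification by representation type, an étale-local normal form and a semismallness theorem. The reflection $s_\delta$ needs a separate argument with a diagram automorphism.
- Bellamy, Craw and Schedler [BCS] generalise [BC, Theorem 1.2] to many other quivers and avoid the normal form. They use Kirwan surjectivity (McGerty–Nevins), Kaledin's semismallness theorem, and an analysis of the singular loci on the walls.

Related descriptions for partial and stacky resolutions of $\mathbb C^2/\Gamma$, which build on [BC], appear in [CW, BW].

### What is new

The contribution of this paper is the proof. It uses none of the tools just listed, and it needs no description of the quiver varieties on the walls. It has three parts.

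1. Kuznetsov's family of modules on $X$ [Ku] is stable for the whole interior of $F$, outside one set of codimension at least two. This replaces the wall-by-wall analysis and gives a formula for $L_F$.
2. A dual family does the same for $s_\delta F$. This replaces the diagram automorphism argument.
3. A pencil of linear subspaces gives an explicit rational curve for each remaining wall. This shows at once that the wall is a Mori wall and a GIT wall.

Some ingredients are known ideas, and we prove what we need of them. Lemma 4 is the reflection functor [M, N3], whose effect on determinants is also computed in [BC]. The pencil in Lemma 5 is modelled on Nakajima's Hecke correspondences [N2]. Passing to equivariant Hilbert schemes with other dimension vectors, as Lemma 5 implicitly does, also appears in [P].

## 2. Standard facts

Call $\theta$ *regular* if it vanishes neither on $\delta$ nor on any real root. The root hyperplanes are locally finite away from $\delta^\perp$, so every chamber contains regular points. Apart from basic facts about root systems and divisors, we use only the following classical results.

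**(F1) GIT** [Ki, LP]. The space $\mathfrak M_\theta(d)$ is projective over the affine variety $\mathfrak M_0(d)$. Points of $\mathfrak M_0(d)$ are semisimple modules, and they are separated by traces of oriented cycles.

For framed $d$ and generic $\theta$, the space $\mathfrak M_\theta(d)$ is a fine moduli space and $\mathcal L(\theta)$ is ample. If every $\theta$-stable module is $\theta'$-semistable, then $\mathcal L(\theta')$ is the pullback of an ample class under the natural morphism $\mathfrak M_\theta(d)\to\mathfrak M_{\theta'}(d)$.

**(F2) Smoothness and connectedness** [N1, CB]. For any $d$, the moduli space of stable modules of dimension $d$ is empty or is smooth and symplectic of dimension $2-(d,d)$. For framed $d$ and regular $\theta$, it is connected if it is nonempty.

**(F3) The McKay correspondence** [GV, IN, CH]. The surface $S=\Gamma\text{-Hilb}(\mathbb C^2)$ carries a family $\mathcal N=\bigoplus_{i=0}^r\mathcal N_i$ of unframed modules of dimension $\delta$, with $\mathcal N_0=\mathcal O_S$. It has these properties:

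- Each fibre $\mathcal N|_x$ is generated by its component at the vertex $0$.
- The oriented cycles at $0$ act on $\mathcal N_0$ by functions that span $A=\mathbb C[\mathbb C^2]^\Gamma$.
- The exceptional locus is a union of rational curves $E=E_1\cup\dots\cup E_r$, and $\deg\mathcal N_i|_{E_k}$ is $1$ if $i=k$ and $0$ otherwise.

The identification $Y=\mathfrak M_0$ sends the image of $(x_1,\dots,x_n)\in S^n$ to the semisimplification of $\mathbb C_\infty\oplus\bigoplus_j\mathcal N|_{x_j}$ [Ku, §4].

**(F4) Hilbert schemes** [Fo]. The morphism $X\to Y$ is a projective crepant resolution. The nonreduced subschemes form an irreducible divisor $D_0\subset X$.

**(F5) Crepant resolutions** [KM, Corollary 3.54]. Any two projective crepant resolutions of $Y$ are isomorphic in codimension one.

We use three standard consequences of (F5).

- Strict transform identifies their Néron–Severi spaces, movable cones and section rings.
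- If their ample cones meet, they are isomorphic over $Y$, because both are Proj of the same section ring.
- A $Y$-morphism between them is an isomorphism, because it is projective and birational, contracts no divisor, and has smooth target.

Every submodule of a framed module is unframed or has unframed quotient. Hence:

> $(*)$ A framed module is $\theta$-stable if and only if $\theta>0$ on its nonzero unframed submodules and $\theta<0$ on its nonzero unframed quotients.

The next lemma is the usual genericity argument; compare [Ku, §2] and [BC, §4].

**Lemma 1.** *A regular $\theta$ is generic for every framed $d$. A parameter in a chamber is generic for $v$, and the stable modules of dimension $v$ depend only on the chamber.*

*Proof.* Let $M$ be framed and semistable but not stable. Among its stable Jordan–Hölder factors, one is framed and at least one is unframed. Write the dimension of an unframed factor as $e=m\delta+\alpha$, with $\alpha$ in the span of $\rho_1,\dots,\rho_r$. Then $\theta(e)=0$. By (F2) we have $(\alpha,\alpha)=(e,e)\le2$, so $\alpha\in\Phi\cup\{0\}$. Thus $\theta$ is not regular.

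Suppose $\dim M=v$, so that $0\le m\le n$. If $m<n$, then $\theta$ lies on a hyperplane of $\mathcal A$. If $m=n$, the framed factor vanishes at the vertex $0$. Being indecomposable, it equals $\mathbb C_\infty$. Then $0=\theta(\rho_\infty)=-n\theta(\delta)$, and again $\theta$ lies on a hyperplane of $\mathcal A$.

Finally, suppose a module is stable at one end of a segment in $\Theta$ but not at the other. Stability is given by finitely many rational linear inequalities, so the module is semistable but not stable at some rational point of the segment. This cannot happen within a chamber. ∎

## 3. One family for the whole cone

For a vector bundle $V$ on $S$, let $V^{[n]}$ be the tautological bundle on $X$, with fibre $H^0(V|_Z)$ at $Z$. Define two covariant linear functors by
$$V^+=V^{[n]},\qquad V^-=\big((V^\vee)^{[n]}\big)^\vee.$$
Put $B=H^0(\mathcal O_Z)$. The fibres of $V^+$ and $V^-$ at $Z$ are $H^0(V|_Z)$ and $H^0(V|_Z)\otimes_BB^*$, where $B^*$ is the linear dual of $B$.

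By functoriality, $\mathcal N^+$ and $\mathcal N^-$ are families of unframed modules of dimension $n\delta$. We extend them to families $\mathcal M^+$ and $\mathcal M^-$ of dimension $v$ by placing $\mathcal O_X$ at the vertex $\infty$.

- In $\mathcal M^+$, the arrow $\infty\to0$ is the unit $\mathbb C\to B$, and the arrow $0\to\infty$ is zero.
- In $\mathcal M^-$, the arrow $0\to\infty$ is evaluation at $1$, a map $B^*\to\mathbb C$, and the arrow $\infty\to0$ is zero.

The relations hold because one of the two new arrows vanishes. Define the open set
$$U=\{Z\in X:\ A\to H^0(\mathcal O_Z)\text{ is surjective}\}.$$
Since $S\setminus E\cong(\mathbb C^2/\Gamma)\setminus\{0\}$, the set $U$ contains every $Z$ whose part supported on $E$ has length at most one.

Let $F^+$ be the interior of $F$, and let $F^-=s_\delta F^+$.

**Lemma 2.** *For $Z\in U$, the module $\mathcal M^\pm|_Z$ is $\theta$-stable for every $\theta\in F^\pm$. Its semisimplification is the image of $Z$ in $Y$. This also holds for $n=1$.*

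*Proof.* Put $N=\mathcal N^\pm|_Z$. A composition series of the $B$-module $B$, or of $B^*$, gives a filtration of $N$. Its factors are the modules $\mathcal N|_x$, where $x$ runs over the points of $Z$ with multiplicity. This proves the claim about the semisimplification.

By (F3), a submodule of $\mathcal N|_x$ is either the whole module or is zero at the vertex $0$. Intersecting a submodule $K\subset N$ with the filtration therefore gives
$$\dim K=b\delta+\kappa,\qquad b=\dim K_0,\qquad \kappa\in\mathbb Z_{\ge0}\rho_1+\dots+\mathbb Z_{\ge0}\rho_r.\tag{1}$$
In particular, $b=n$ forces $K=N$.

The space $K_0$ is preserved by the oriented cycles at $0$, so it is an $A$-submodule of $N_0$. Since $Z\in U$, it is a $B$-submodule. We now check $(*)$.

*The case $+$.* A nonzero unframed submodule is a submodule $K\subset N$, and $\theta(K)=b\theta(\delta)+\theta(\kappa)>0$ by (1). An unframed quotient has the form $N/K$ with $1\in K_0$. Then $K_0=B$, so the quotient is zero.

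*The case $-$.* An unframed submodule is a submodule $K\subset N$ with $\lambda(1)=0$ for all $\lambda\in K_0$. Then $\lambda(g)=(g\lambda)(1)=0$ for all $g\in B$, so $K_0=0$. Hence $\theta(K)=\theta(\kappa)>0$ if $K\ne0$. A nonzero unframed quotient has the form $N/K$ with $b<n$, and
$$\theta(N/K)=(n-b)\theta(\delta)-\theta(\kappa)<0.\qquad∎$$

Define linear maps $\Lambda^\pm:\Theta\to N^1(X)$ by
$$\Lambda^\pm(\eta)=\sum_{i=0}^r\eta_i\,c_1(\mathcal N_i^\pm).$$

**Lemma 3.** *The complement of $U$ has codimension at least two. The map $\Lambda^+$ is an isomorphism, $\Lambda^-=\Lambda^+\circ s_\delta$, and $\mathrm{Mov}(X)\subset\Lambda^+(F)$.*

*Proof.* For $1\le k\le r$, let $D_k$ be the closure of the set of reduced subschemes that meet $E_k$. This divisor is irreducible, since it is dominated by an open subset of $E_k\times S^{n-1}$. The open set $X_0=X\setminus(D_0\cup\dots\cup D_r)$ consists of the reduced subschemes of $S\setminus E$.

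Choose $n-1$ distinct points of $S\setminus E$, and define rational curves in $U$ as follows.

- For $1\le k\le r$, the curve $\ell_k$ is obtained by adding a point that moves along $E_k$.
- The curve $\ell_0$ is obtained by doubling one of the chosen points $x$ in a varying tangent direction.

As the chosen points vary, the curves $\ell_k$ cover a dense subset of $D_k$, for each $0\le k\le r$. So the open set $U$ contains $X_0$ and meets each irreducible divisor $D_k$. This proves the codimension claim.

For $k\ge1$, the restriction of $V^\pm$ to $\ell_k$ is the sum of $V|_{E_k}$ and a trivial bundle. On $\ell_0$, the bundle $\mathcal O_S^{[n]}$ is the sum of a trivial bundle and the tautological quotient $\mathcal O(1)$ of $\mathfrak m_x/\mathfrak m_x^2$. Since $V$ is trivial near each chosen point, $V^\pm$ has degree $\pm\operatorname{rk}V$ on $\ell_0$. Hence
$$\Lambda^\pm(\eta)\cdot\ell_0=\pm\eta(\delta),\qquad\Lambda^\pm(\eta)\cdot\ell_k=\eta_k\quad(1\le k\le r).\tag{2}$$
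In particular, $\Lambda^+$ is injective.

The variety $X_0$ is isomorphic to an open subset of $Y$. The class group of $Y$ is torsion, because $Y$ is a finite quotient of affine space. So $D_0,\dots,D_r$ span $N^1(X)$, and $\dim N^1(X)\le r+1$. Thus $\Lambda^+$ is an isomorphism. The degrees on $\ell_0,\dots,\ell_r$ are therefore coordinates on $N^1(X)$, and (2) gives $\Lambda^-=\Lambda^+\circ s_\delta$.

Finally, a linear system with no fixed component has a member that does not contain $D_k$. That member does not contain a general curve $\ell_k$, so its degree on $\ell_k$ is nonnegative. By (2), the class of the system lies in the closed cone $\Lambda^+(F)$. ∎

## 4. Changing a module at one vertex

Fix a vertex $k\ne\infty$. There are no loops at $k$, since $\Gamma$ is nontrivial. For a module $M$, put $T=\bigoplus_{a:j\to k}M_j$ and
$$p=(\epsilon(a)M_a):T\to M_k,\qquad q=(M_{a^*}):M_k\to T,\qquad\varphi=qp.$$
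If $\dim M=d$, then
$$\dim T-2d_k=-(d,\rho_k),\qquad (s_kd)_k=\dim T-d_k.\tag{3}$$

The relation at $k$ says that $pq=0$. The other relations involve $p$ and $q$ only through $\varphi$. So does the action of any path whose endpoints differ from $k$.

Let $H$ be a subspace with $\operatorname{im}\varphi\subset H\subset\ker\varphi$. We obtain two new modules by replacing $T\xrightarrow{p}M_k\xrightarrow{q}T$ with another factorisation of $\varphi$:
$$M_H:\quad T\xrightarrow{\ \varphi\ }H\hookrightarrow T,\qquad\qquad M^H:\quad T\twoheadrightarrow T/H\xrightarrow{\ \varphi\ }T.$$
The conditions on $H$ ensure that these maps are defined and that the relation at $k$ holds. In both modules, paths whose endpoints differ from $k$ act as they do in $M$.

**Lemma 4.** *For regular $\theta$ and framed $d$, there is a morphism*
$$\sigma_k:\mathfrak M_\theta(d)\to\mathfrak M_{s_k\theta}(s_kd)\quad\text{with}\quad\sigma_k^*\mathcal L(s_k\eta)=\mathcal L(\eta)\ \text{ for all }\eta\in\Theta.$$
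*If $d=v$ and $k\ge1$, then $s_kv=v$ and $\sigma_k$ is a morphism over $Y$.*

*Proof.* Suppose first that $\theta_k>0$, and let $M$ be $\theta$-stable. The cokernel of $p$ is an unframed quotient supported at $k$, so $p$ is surjective by $(*)$. By (3), the module $M'=M_{\ker p}$ has dimension $s_kd$.

Let $K'\subset M'$ be a submodule, and put $T'=\bigoplus_{a:j\to k}K'_j$. Then
$$\varphi(T')\subset K'_k\subset T'\cap\ker p.$$
Since $qp(T')\subset T'$, replacing $K'_k$ by $p(T')$ gives a submodule $K\subset M$. Moreover,
$$\dim K'_k\le\dim T'-\dim p(T')=(s_k\dim K)_k.$$
As $(s_k\theta)_k<0$, it follows that
$$(s_k\theta)(K')\ge(s_k\theta)(s_k\dim K)=\theta(K)\ge0.$$
So $M'$ is $s_k\theta$-semistable, and it is stable by Lemma 1.

The kernel of a surjection of vector bundles is a vector bundle. The construction therefore applies to the universal family and defines $\sigma_k$. It replaces $c_1(\mathcal R_k)$ by $\sum_{a:j\to k}c_1(\mathcal R_j)-c_1(\mathcal R_k)$ and leaves the other classes unchanged. In other words, it applies $s_k$ to the vector $\sum_i c_1(\mathcal R_i)\rho_i$. Pairing with $s_k\eta$ gives the formula.

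If $\theta_k<0$, dualise the module, apply the construction, and dualise back. Here $a$ acts on the dual module by the transpose of $M_{a^*}$. Duality negates the stability parameter and all the classes $c_1(\mathcal R_i)$, so the same formula holds.

In both cases, paths whose endpoints differ from $k$ act as before. Every oriented cycle of positive length can be based at a vertex other than $k$, so its trace is unchanged. The last claim now follows from (F1). ∎

**Lemma 5.** *Let $C\subset F$ be a chamber. Let $\gamma=m\delta+\alpha$, with $|m|<n$ and $\alpha\in\Phi$, be positive on $C$ and zero on a wall of $C$. Then there is a morphism $\mathbb P^1\to\mathfrak M_C$ on which $\mathcal L(\eta)$ has degree $\eta(\gamma)$ for all $\eta$.*

*Proof.* Put $t=\max(1,1-m)$. Since $(v,\gamma)=-m$, we have
$$-(v-t\gamma,\gamma)=m+2t\ge t+1.\tag{4}$$

*Step 1: there are stable modules of dimension $v-t\gamma$.* Call a framed vector $d$ *good* if $\mathfrak M_\theta(d)\neq\emptyset$ for all regular $\theta$ with $\theta(\delta)>0$. By Lemma 4, the group $W_{\rm aff}$ preserves the set of good vectors.

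For $l\ge0$ and $\theta\in F^+$, there is a $\theta$-stable module of dimension $\rho_\infty+l\delta$: take $\mathbb C_\infty$ if $l=0$, and use Lemma 2 otherwise. This vector is fixed by $W_\Gamma$, so it is good by Lemma 4.

Let $\beta=\delta-\rho_0$ be the highest root of $\Phi$. Then
$$s_0(\rho_\infty+l\delta)=\rho_\infty+(l+1)\delta-\beta.$$
Since $W_\Gamma$ is transitive on $\Phi$, every vector $\rho_\infty+l\delta+\alpha'$ with $l\ge1$ and $\alpha'\in\Phi$ is good. As $|m|<n$, both $v-\gamma$ and $v+\gamma$ are good.

If $m\ge0$, then $v-t\gamma=v-\gamma$. If $m<0$, then $v-t\gamma=s_\gamma(v+\gamma)$, where $s_\gamma\in W_{\rm aff}$ is the reflection in $\gamma$. In both cases $v-t\gamma$ is good.

*Step 2: make $\gamma$ simple.* The real root hyperplanes cut the half-space $\theta(\delta)>0$ into cones over alcoves, which $W_{\rm aff}$ permutes transitively. One of these cones is
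$$C_+=\{\theta:\theta_i>0\text{ for }0\le i\le r\}.$$
The chamber $C$ contains such a cone with a wall in $\gamma^\perp$. So there are a regular $\theta\in C$, an element $u\in W_{\rm aff}$ and a vertex $k\neq\infty$ with
$$u\theta\in C_+,\qquad u\gamma=\rho_k.$$
By $(*)$, a framed module is $u\theta$-stable exactly when it is generated by its component at $\infty$. By Step 1, there is such a module $M$ of dimension $d=u(v-t\gamma)=uv-t\rho_k$.

*Step 3: the pencil.* For this module, the map $p$ at the vertex $k$ is surjective. By (3) and (4),
$$\dim(\ker p/\operatorname{im}q)\ge\dim T-2d_k=-(v-t\gamma,\gamma)\ge t+1.$$
So we can choose subspaces
$$\operatorname{im}q\subset H_-\subset H_+\subset\ker p$$
such that $H_-$ and $H_+$ have codimensions $t+1$ and $t-1$ in $\ker p$. The subspaces $H$ strictly between them form a line $\mathbb P^1$.

Each such $H$ satisfies $\operatorname{im}\varphi\subset H\subset\ker\varphi$. The module $M^H$ has dimension $d+t\rho_k=uv$. It is generated at $\infty$, because paths from $\infty$ to vertices other than $k$ act as in $M$, and $T\to T/H$ is surjective.

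We obtain a morphism $\mathbb P^1\to\mathfrak M_{u\theta}(uv)$. The bundle $\mathcal R_k$ pulls back to $T/H$, which has degree one. The other bundles $\mathcal R_j$ pull back to trivial bundles. So $\mathcal L(u\eta)$ has degree $(u\eta)(\rho_k)=\eta(\gamma)$. Composing with the morphisms of Lemma 4 along a word for $u^{-1}$ gives the required morphism to $\mathfrak M_\theta(v)=\mathfrak M_C$. ∎

## 5. Proof of the theorem

**Each $\mathfrak M_C$ is a projective crepant resolution.** For a chamber $C\subset F^\pm$, Lemmas 1 and 2 give a morphism
$$\phi_C:U\to\mathfrak M_C\ \text{ over }Y,\qquad\phi_C^*\mathcal R_i=\mathcal N_i^\pm|_U.\tag{5}$$
Every chamber is a $W_\Gamma$-translate of one of these. By Lemma 4, there is therefore a $Y$-morphism $U\to\mathfrak M_C$ for every chamber $C$.

It follows that $\mathfrak M_C\to Y$ has a section over a dense open subset of $Y$. By (F2), the variety $\mathfrak M_C$ is smooth and irreducible of dimension $2-(v,v)=2n=\dim Y$. So the projective morphism $\mathfrak M_C\to Y$ is birational. It is crepant because the symplectic form trivialises the canonical bundle.

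**The linearisation maps.** The morphism (5) represents the birational map $X\dashrightarrow\mathfrak M_C$, and $X\setminus U$ has codimension at least two. Hence $L_C=\Lambda^\pm$ for every chamber $C\subset F^\pm$.

Put $L_F=\Lambda^+$. By Lemma 3 it is an isomorphism, and $\Lambda^-=L_F\circ s_\delta$. For $k\ge1$, the $Y$-morphism $\sigma_k:\mathfrak M_C\to\mathfrak M_{s_kC}$ is an isomorphism by (F5). So Lemma 4 gives $L_{s_kC}\circ s_k=L_C$ for every chamber $C$. Therefore
$$L_{wC}=L_F\circ w^{-1}\qquad(C\subset F,\ w\in W).\tag{6}$$

**The movable cone.** For $C\subset F$, fact (F1) and Lemma 3 give
$$L_F(C)\subset\mathrm{Amp}(\mathfrak M_C)\subset\mathrm{Mov}(X)\subset L_F(F).$$
The chambers in $F$ are dense in $F$, and $\mathrm{Mov}(X)$ is closed. So $\mathrm{Mov}(X)=L_F(F)$.

**The ample cones.** Let $C\subset F$, and suppose that $L_F(\eta)$ is ample on $\mathfrak M_C$. The ample cone is open and lies in $L_F(F)$, so $\eta(\delta)>0$.

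Every wall of $C$ not contained in $\delta^\perp$ is given by a root $\gamma$ as in Lemma 5. The morphism $\mathbb P^1\to\mathfrak M_C$ of that lemma is nonconstant, since $\gamma\ne0$. Its image is contracted to a point in the affine variety $Y$. Ampleness therefore gives $\eta(\gamma)>0$.

So $\eta$ satisfies every inequality defining $C$. This proves $\mathrm{Amp}(\mathfrak M_C)=L_F(C)$.

**Part (b).** The ample cone of any projective crepant resolution is a nonempty open subset of $\mathrm{Mov}(X)$. It therefore meets $L_F(C)$ for some $C\subset F$, and the resolution is isomorphic to $\mathfrak M_C$ over $Y$ by (F5). Distinct chambers in $F$ give distinct ample cones, and hence resolutions that are not isomorphic over $Y$.

To find the chamber of $X$, pull back an ample class from $\mathrm{Sym}^n(S)$. The pullback is nef. It has degree zero on $\ell_0$ and positive degree on $\ell_1,\dots,\ell_r$. By (2), it equals $L_F(\eta)$ with $\eta(\delta)=0$ and $\eta_1,\dots,\eta_r>0$. The only chamber in $F$ whose closure contains $\eta$ is $C_-$. This proves (b).

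**Part (c).** Let $\theta\in C\subset F$ and $w\in W$. By (6), the class $L_F(\theta)=L_{wC}(w\theta)$ is ample on both $\mathfrak M_C$ and $\mathfrak M_{wC}$. Both are therefore Proj of its section ring, which is the birational model it determines. In particular, they are isomorphic over $Y$, and
$$\mathrm{Amp}(\mathfrak M_{wC})=L_F(C)=L_{wC}(wC).$$
Together with (b), this shows that $\mathfrak M_C\cong\mathfrak M_{C'}$ over $Y$ exactly when $C'\in WC$.

Define $L(\theta)=L_F(\theta^+)$, where $\theta^+$ is the unique point of $W\theta\cap F$. This map is $W$-invariant and has image $\mathrm{Mov}(X)$. On each closed cone $wF$ it equals $L_F\circ w^{-1}$. So it is continuous and piecewise linear, and by (6) it agrees with $L_C$ on $\overline C$ for every chamber $C$. This proves (c).

**Part (a).** We have shown that a parameter in a chamber is generic and gives a projective crepant resolution. Now let $\zeta$ lie on a hyperplane of $\mathcal A$, and choose a chamber $C$ with $\zeta\in\overline C\setminus C$. Modules that are stable for $C$ are $\zeta$-semistable by continuity. By (F1), the class $\mathcal L(\zeta)$ is the pullback of an ample class under a $Y$-morphism $g:\mathfrak M_C\to\mathfrak M_\zeta$.

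If $\zeta$ were generic, all nearby parameters would have the same semistable modules, since submodules have only finitely many dimension vectors. Then $g$ would be an isomorphism. If $f_\zeta$ were a projective crepant resolution, then $g$ would be an isomorphism by (F5). In either case $L_C(\zeta)$ would lie in $\mathrm{Amp}(\mathfrak M_C)=L_C(C)$. This is impossible, because $L_C$ is injective and $\zeta\notin C$.

Finally, suppose that $\theta\in C$ and a generic $\theta'$ have the same stable modules. Then $L_C(\theta')$ is ample on $\mathfrak M_C$, so $\theta'\in C$. The converse is part of Lemma 1. ∎
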